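\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\floor[1]{{\lfloor{#1}\rfloor}}
\newcommand\ceil[1]{{\lceil{#1}\rceil}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Book drawings of $K_{k+1,n}$ in $k$ pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em $k$-page drawing} of a graph puts the vertices on a line and each
edge in one of $k$ half-planes bounded by that line. The fewest crossings
attainable in this way is the {\em $k$-page crossing number} $\nu_k$.
De Klerk, Pasechnik, and Salazar determined $\nu_k(K_{k+1,n})$ for
$2\le k\le 6$ with the help of a computer, and found its asymptotic value
for large $k$. We give a short proof by hand of their exact formula. The
proof works for every $k\ge 2$, so the asymptotic result follows as well.
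Its main step, a count of the diagonals of a polygon, shows that
$K_{k+1,n}$ has no $k$-page embedding when $n>\floor{(k+1)^2/4}$.
\end{abstract}

{\bf Keywords:} book crossing number, pagenumber, complete bipartite graphs

{\bf AMS Subject Classification:} 05C10, 05C62, 68R10

\section{Introduction}

Embeddings of graphs in books go back to the 1970s (see~\cite{BK}), and
Chung, Leighton, and Rosenberg~\cite{CLR} developed them as a model for
circuit layout. We work throughout in the {\em circular model}. A {\em
$k$-page drawing} of a graph $G$ is then a placement of its vertices on a
circle, together with an assignment of each edge, drawn as a chord, to one
of $k$ {\em pages}. Two edges {\em conflict} if they have four distinct
ends that alternate around the circle, and a {\em crossing} is a pair of
conflicting edges on the same page. A drawing without crossings is an {\em
embedding}. We write $\nu_k(G)$ for the least number of crossings in a
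$k$-page drawing of $G$. The least $k$ with $\nu_k(G)=0$ is the {\em
pagenumber} of $G$.

In $K_{k+1,n}$ we call the $k+1$ vertices of the first class {\em black},
and the other $n$ vertices {\em white}. With $k+1$ pages, each black vertex
can have a page to itself, and nothing crosses. Our subject is what happens
with one page fewer.

\subsection{$k$-page embeddings of $K_{k+1,n}$}

Bounds on the pagenumbers of complete bipartite graphs were obtained by
Bernhart and Kainen~\cite{BK}, by Muder, Weaver, and West~\cite{MWW}, and by
Enomoto, Nakamigawa, and Ota~\cite{ENO}. The last of these papers embeds
$K_{k+1,n}$ in $k$ pages for $n=\floor{(k+1)^2/4}$. It also proves that such
an embedding can exist only if $n\le k^2/4+O(k^{7/4})$.

De Klerk, Pasechnik, and Salazar~\cite{KPS} showed that $\floor{(k+1)^2/4}$
is the exact threshold for $2\le k\le 6$. For $k=3,4,5,6$ they examined
$10$, $38$, $210$, and $1980$ circular arrangements, respectively, using
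semidefinite programming, satisfiability, and integer programming solvers.

\subsection{$k$-page drawings of $K_{k+1,n}$}

In~\cite{KPS} these results are combined with Tur\'an's theorem and an
explicit drawing. The computations then give $\nu_k(K_{k+1,n})$ exactly for
$2\le k\le 6$, while the estimate from~\cite{ENO} gives it asymptotically.
We are not aware of another proof of these results for $k\ge3$, or of an
earlier exact formula for any $k\ge 7$. The analogous problem for drawings
in several planes was solved by Shahrokhi, S\'ykora, Sz\'ekely, and
Vrt'o~\cite{SSSV}.

\section{Main results}

We now state the results and indicate how they are proved. From here on,
\[
\ell:=\floor{(k+1)^2/4}.
\]
The only outside result that we use is Tur\'an's theorem.

\subsection{Exact pagenumbers}

\begin{theorem}\label{thm:page}
For every $k\ge 2$, the graph $K_{k+1,\ell+1}$ has pagenumber $k+1$.
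\end{theorem}

This takes the place of both the computations in~\cite{KPS} and the estimate
from~\cite{ENO}. In Section~\ref{sec:page} we show that if the white
vertices of a $k$-page embedding of $K_{k+1,n}$ form $t$ blocks around the
circle, then $n\le t(k+1-t)$. The idea is to shrink intervals of equally
colored vertices to the corners of a polygon. Each page has room for only a
few diagonals of this polygon, whereas large white blocks need many.

\subsection{The $k$-page crossing number of $K_{k+1,n}$}

Write $n=n_1+\dots+n_\ell$, where the $n_i$ are nonnegative integers that
differ by at most $1$, and let $q:=n\bmod\ell$. Set
\[
F_k(n):=\sum_{i=1}^{\ell}\binom{n_i}{2}
=q\binom{\frac{n-q}{\ell}+1}{2}+(\ell-q)\binom{\frac{n-q}{\ell}}{2}.
\]

\begin{theorem}\label{thm:exact}
For all $k\ge2$ and $n\ge1$, we have $\nu_k(K_{k+1,n})=F_k(n)$.
\end{theorem}

The cases $k\le6$ form the exact theorem of~\cite{KPS}. The asymptotic
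theorem of that paper, which we state next, becomes a corollary.

\begin{theorem}\label{thm:asym}
For all $k\ge1$ and $n\ge1$,
\[
\frac{2n^2}{k^2+2000k^{7/4}}-n<\nu_k(K_{k+1,n})\le\frac{2n^2}{k^2}+\frac n2 .
\]
In particular,
$\lim_{k\to\infty}\lim_{n\to\infty}\nu_k(K_{k+1,n})/(2n^2/k^2)=1$.
\end{theorem}

To pass from Theorem~\ref{thm:page} to these statements we
follow~\cite{KPS}. The use of Tur\'an's theorem in Section~\ref{sec:lower}
is theirs, and so is the drawing in Section~\ref{sec:upper}, whose vertex
order comes from~\cite{ENO}. We describe that drawing by one formula in
place of six types of edges, which makes it easy to verify in full.
Section~\ref{sec:proofs} finishes the proofs.

\section{Exact pagenumbers: proof of Theorem~\ref{thm:page}}\label{sec:page}

Fix a $k$-page embedding of $K_{k+1,n}$, where $k\ge2$ and $n\ge1$. A {\em
block} is a maximal set of consecutive white vertices on the circle, and a
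{\em run} is a maximal set of consecutive black vertices. Let $t$ be the
number of blocks, which is also the number of runs. We first bound the size
of one block (Lemma~\ref{lem:block}). Adding up these bounds settles the
case $t\ge3$ (Proposition~\ref{pro:many}), and a direct argument settles
$t\le2$ (Proposition~\ref{pro:few}).

\subsection{The size of one block}

Let $W$ be a block, with vertices $w_1,\dots,w_a$ in clockwise order, and
order the black vertices clockwise starting from $W$. Then $w_ib$ conflicts
with $w_{i'}b'$ whenever $i<i'$ and $b$ precedes $b'$.

For a set $I$ of black vertices, let $\pi(W,I)$ be the number of pages
occupied by the edges between $W$ and $I$. If $i+|I|-1\le a$, let $M(i,I)$
be the matching that joins $w_i,w_{i+1},\dots,w_{i+|I|-1}$ to the vertices
of $I$, in order. Its edges conflict pairwise, so it occupies exactly $|I|$
pages. Applying this to a subset of $I$ if necessary, we get
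\begin{equation}\label{eq:min}
\pi(W,I)\ge\min\{|W|,|I|\}.
\end{equation}

\begin{lemma}\label{lem:block}
Let $I_1,\dots,I_r$ $(r\ge1)$ be disjoint nonempty sets of black vertices,
each entirely preceding the next, whose union $I$ satisfies $\pi(W,I)<|I|$.
Put $x_j:=\min\{|W|,|I_j|\}$ for $j\in\{1,r\}$, and $x_j:=\pi(W,I_j)$ for
$1<j<r$. Then
\[
|W|-1\le\sum_{j=1}^r(x_j-1).
\]
\end{lemma}

\begin{proof}
Let $a_j:=1+\sum_{i\le j}(x_i-1)$, and suppose that $a_r<a=|W|$. Then every
$x_j$ is less than $a$. By~\eqref{eq:min} and the definition of $x_j$, we
have $x_j\ge|I_j|$ for all $j$, with equality for $j\in\{1,r\}$.

Let $E_j$ be the set of edges between $\{w_1,\dots,w_{a_j}\}$ and
$I_1\cup\dots\cup I_j$. The set $E_1$ contains $M(1,I_1)$, and so occupies
at least $|I_1|$ pages. If $r=1$, this already contradicts $\pi(W,I)<|I|$.

Now let $1<j\le r$, and assume inductively that $E_{j-1}$ occupies at least
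$|I_1|+\dots+|I_{j-1}|$ pages. The matching $M:=M(a_{j-1}+1,I_j)$ exists,
since $a_{j-1}+|I_j|\le a_j+1\le a$. Each of its edges conflicts with every
edge of $E_{j-1}$. Hence $E_{j-1}\cup M$ occupies at least
$|I_1|+\dots+|I_j|$ pages. For $j=r$ this contradicts $\pi(W,I)<|I|$.

For $j<r$ the induction continues, because $E_j$ contains $E_{j-1}$ and
occupies every page that $M$ does. Indeed, if $x_j>|I_j|$, then
$M\subseteq E_j$. If $x_j=|I_j|$, then only $|I_j|$ pages have edges between
$W$ and $I_j$, and $M(a_{j-1},I_j)\subseteq E_j$ occupies them all.
\end{proof}

\subsection{At least three blocks}

\begin{proposition}\label{pro:many}
If $t\ge3$, then $n\le t(k+1-t)$.
\end{proposition}

\begin{proof}
Call a block $W$ {\em ordinary} if $\pi(W,I)<|I|$ for some union $I$ of runs
not adjacent to $W$ on the circle, and {\em exceptional} otherwise.

{\em At most two blocks are exceptional.} Any three blocks $X,Y,Z$ divide
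the black vertices into three sets, which we name so that the cyclic order
is $X,I_Z,Y,I_X,Z,I_Y$. Consider the edges from $X$ to $I_X$, those from $Y$
to $I_Y$, and those from $Z$ to $I_Z$. Edges of different kinds conflict, so
\[
\pi(X,I_X)+\pi(Y,I_Y)+\pi(Z,I_Z)\le k<|I_X|+|I_Y|+|I_Z|.
\]
Thus one of $X,Y,Z$ is ordinary.

{\em Cutting one run.} Since $t\ge3$, at most one run is adjacent to two
exceptional blocks. If such a run exists and has more than one vertex, cut
it into two nonempty intervals. Otherwise cut any one run with more than one
vertex, if there is one. The black vertices are now divided into $r$
intervals, called {\em pieces}, where either $r=t+1$ or $r=t=k+1$. No piece
with more than one vertex is adjacent to two exceptional blocks.

For each block $W$, put
\[
\sigma(W):=\sum_I\bigl(\pi(W,I)-1\bigr),
\]
where $I$ ranges over the $r-2$ pieces not adjacent to $W$. Every term is
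nonnegative. If $W$ is ordinary, apply Lemma~\ref{lem:block} to the pieces
of a set that witnesses this. As $x_j\le\pi(W,I_j)$ by~\eqref{eq:min}, we get
\[
|W|-1\le\sigma(W).
\]
If $W$ is exceptional, apply the lemma to all $r$ pieces, as we may because
there are more black vertices than pages. This gives
\[
|W|-1\le\sigma(W)+(|I_1|-1)+(|I_r|-1),
\]
where $I_1$ and $I_r$ are the pieces adjacent to $W$. Now add over all
blocks. No piece contributes a nonzero term $|I|-1$ twice, and the sum of
$|I|-1$ over all pieces is $k+1-r$. Therefore
\begin{equation}\label{eq:need}
n-t\le\sum_W\sigma(W)+k+1-r.
\end{equation}

{\em Counting diagonals.} Form a convex polygon with one corner for each
block and each piece, in their cyclic order. Given a page, draw the diagonal
$WI$ whenever that page has an edge between a block $W$ and a nonadjacent
piece $I$. These diagonals, say $d$ of them, do not cross, so they divide
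the polygon into $d+1$ faces. A triangular face has a side whose ends have
the same color, and this must be one of the $r-t$ black--black sides of the
polygon. Counting the sides of all faces gives
\[
4(d+1)-(r-t)\le(r+t)+2d,
\]
that is, $d\le r-2$. Each diagonal $WI$ is drawn for exactly $\pi(W,I)$ of
the $k$ pages, and there are $t(r-2)$ such diagonals. Hence
$\sum_W\sigma(W)\le(k-t)(r-2)$, and~\eqref{eq:need} yields
\[
n-t\le(k-t)(r-2)+k+1-r.
\]
If $r=t=k+1$, the right side is negative, which is impossible as $n\ge t$.
So $r=t+1$, and the inequality reads $n-t\le t(k-t)$.
\end{proof}

\subsection{One or two blocks}

\begin{observation}\label{obs:zigzag}
Let white vertices $w_1,\dots,w_h$ and black vertices $c_0,\dots,c_h$ occur
clockwise in the order listed. If the path $c_0w_1c_1w_2\cdots w_hc_h$ lies
in $h$ pages, then each subpath $c_{i-1}w_ic_i$ lies in a single page, and
different subpaths lie in different pages.
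\end{observation}

\begin{proof}
The $h-1$ edges $w_jc_{j-1}$ $(j<i)$ and $w_jc_j$ $(j>i)$ conflict with each
other and with both edges of $c_{i-1}w_ic_i$. This leaves one page for these
two edges. The pages are different because the edges $w_ic_i$ conflict
pairwise.
\end{proof}

\begin{proposition}\label{pro:few}
If $t\le2$, then $n\le t(k+1-t)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:min}, applied to the set of all black vertices, every block has
at most $k$ vertices. This settles $t=1$. Suppose that $t=2$ and $n\ge2k-1$.
After deleting a white vertex if necessary, the clockwise order is
\[
u_1,\dots,u_k,\ b_0,\dots,b_{g-1},\ v_1,\dots,v_{k-1},\ b_g,\dots,b_k
\]
for some $1\le g\le k$, where the $b_i$ are the black vertices.

By Observation~\ref{obs:zigzag}, the $k$ paths $b_{i-1}u_ib_i$ lie one in
each page. Since $k\ge2$, every page thus has an edge $u_ib_j$ with $0<j<k$.
For any $v\in\{v_1,\dots,v_{k-1}\}$, such an edge conflicts with $vb_0$ if
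$j<g$, and with $vb_k$ if $j\ge g$. It follows that {\em no path $b_kvb_0$
lies in a single page}. It also follows that $1<g<k$, since otherwise $vb_k$
or $vb_0$ could lie in no page at all. In particular $k\ge3$.

Rename the black vertices $c_0,\dots,c_k$ clockwise, with $c_0=b_g$ and
$c_k=b_{g-1}$. Let $P$ be the page of $b_{g-1}u_gb_g$. An edge of $P$ at a
vertex $v_i$ must end at $c_0$ or $c_k$. The edges $v_1c_0$ and $v_{k-1}c_k$
conflict, so one of the paths
\[
c_0v_1c_1\cdots v_{k-1}c_{k-1}\qquad\text{and}\qquad
c_1v_1c_2\cdots v_{k-1}c_k
\]
avoids $P$, and lies in the other $k-1$ pages. As $1<g<k$, this path has a
subpath $b_kv_ib_0$. By Observation~\ref{obs:zigzag} that subpath lies in a
single page, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:page}]
By Propositions~\ref{pro:many} and~\ref{pro:few}, a $k$-page embedding of
$K_{k+1,n}$ forces $n\le t(k+1-t)\le\ell$. So $K_{k+1,\ell+1}$ needs $k+1$
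pages, and one page per black vertex is enough.
\end{proof}

\section{$k$-page crossing numbers of $K_{k+1,n}$: the lower bound}
\label{sec:lower}

We use Tur\'an's theorem~\cite{Turan} in its complementary form: a graph on
$n$ vertices with no independent set of size $\ell+1$ has at least
$\sum_{i=1}^\ell\binom{n_i}{2}$ edges, where $n_1,\dots,n_\ell$ add up to
$n$ and differ by at most $1$.

\begin{lemma}\label{lem:lower}
For all $k\ge2$ and $n\ge1$, we have $\nu_k(K_{k+1,n})\ge F_k(n)$.
\end{lemma}

\begin{proof}
Given a $k$-page drawing, join two white vertices if an edge at one crosses
an edge at the other. An independent set of size $\ell+1$ in this graph
would give a $k$-page embedding of $K_{k+1,\ell+1}$, contrary to
Theorem~\ref{thm:page}. So at least $F_k(n)$ pairs are joined, and different
pairs account for different crossings.
\end{proof}

\section{$k$-page crossing numbers of $K_{k+1,n}$: the upper bound}
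\label{sec:upper}

We split the white vertices into $\ell$ clusters, and arrange for crossings
to occur only within a cluster.

\begin{lemma}\label{lem:upper}
For all $k\ge1$ and $n\ge1$, we have $\nu_k(K_{k+1,n})\le F_k(n)$.
\end{lemma}

\begin{proof}
Let $s:=\floor{(k+1)/2}$ and $t:=\ceil{(k+1)/2}$, so that $s+t=k+1$ and
$st=\ell$. Divide the white vertices into clusters $C_{i,j}$ ($0\le i<t$,
$0\le j<s$) of sizes $n_1,\dots,n_\ell$. Let $W_i$ be the sequence
$C_{i,0},\dots,C_{i,s-1}$, and place the vertices in the order
\[
b_0,\dots,b_s,\ W_0,\ b_{s+1},\ W_1,\ \dots,\ b_k,\ W_{t-1}.
\]
For $w\in C_{i,j}$, put the edge $wb_c$ on page
\[
(i+\gamma)\bmod k,\qquad\text{where }
\gamma:=\begin{cases}c&\text{if }c\le j,\\ c-1&\text{if }c>j.\end{cases}
\]
Note that $0\le\gamma<k$, and that $b_c$ precedes $w$ in the list if and
only if $\gamma<s+i$. This criterion holds whichever $j<s$ is used to define
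$\gamma$.

Let $wb_c$ and $w'b_{c'}$ conflict, where $w\in C_{i,j}$ precedes
$w'\in C_{i',j'}$, and let $\gamma,\gamma'$ be their values above. They
share a page exactly when $k$ divides
$\Delta:=(i'-i)+(\gamma'-\gamma)$. Their ends occur in one of four orders.
\begin{itemize}
\item $w,b_{c'},b_c,w'$. Here $s+i\le\gamma'<\gamma<s+i'$, so
$0<\Delta<i'-i<k$.
\item $b_{c'},w,w',b_c$. Here $\gamma'<s+i$ and $\gamma\ge s+i'$, so
$-k<-\gamma\le\Delta<0$.
\item $b_c,b_{c'},w,w'$. Here $\gamma'<s+i$, so $\Delta<s+i'\le k$.
\item $w,w',b_c,b_{c'}$. Here $\gamma\ge s+i'$, so $\Delta<\gamma'<k$.
\end{itemize}
The first two orders give no crossing. In the last two,
$\gamma\le c\le c'-1\le\gamma'$, so $\Delta\ge0$, and a crossing requires
$\Delta=0$. This forces $i=i'$, $c'=c+1$, and $j'\le c\le j$. Since $w$
precedes $w'$, we also have $j\le j'$, and so $j=j'=c$.

Thus every crossing is formed by edges $wb_j$ and $w'b_{j+1}$, with $w$
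preceding $w'$ in a common cluster $C_{i,j}$. There are $F_k(n)$ such pairs.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:asym}}
\label{sec:proofs}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together are
Theorem~\ref{thm:exact}.

For Theorem~\ref{thm:asym}, the inequalities $\sum_i n_i^2\ge n^2/\ell$,
$n_i-1\le n/\ell$, and $k^2\le4\ell\le(k+1)^2$ give
\[
\frac{2n^2}{(k+1)^2}-\frac n2\le\frac{n^2}{2\ell}-\frac n2
\le F_k(n)\le\frac{n^2}{2\ell}\le\frac{2n^2}{k^2}.
\]
With Lemma~\ref{lem:upper}, this proves the upper bound for all $k\ge1$.
With Lemma~\ref{lem:lower}, it proves the lower bound for $k\ge2$, because
$(k+1)^2<k^2+2000k^{7/4}$. For $k=1$, adding a black vertex with a page of
its own shows that
$\nu_1(K_{2,n})\ge\nu_2(K_{3,n})\ge2n^2/9-n/2$, which is more than enough.
Finally, for $k\ge2$ the inner limit in Theorem~\ref{thm:asym} equals
$k^2/(4\ell)$, and this tends to $1$. \qed

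\section{Concluding remarks}

The bound $n\le t(k+1-t)$ of Section~\ref{sec:page} is attained for every
$t$ with $1\le t\le k$. The verification in Lemma~\ref{lem:upper} used only
that $s$ and $t$ are positive integers with $s+t=k+1$, and clusters of size
$1$ give an embedding with $t$ blocks of $s$ vertices each.

The hypothesis $k\ge2$ cannot be dropped from Theorems~\ref{thm:page}
and~\ref{thm:exact}, since the $4$-cycle $K_{2,2}$ embeds in one page.

\end{document}
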